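\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfu}{\mathbf u}
\newcommand{\qAW}{\mathcal{W}eb^\bullet}
\newcommand{\qW}{\mathcal{W}eb}
\newcommand{\AW}{\dot{\mathbf W}}
\newcommand{\CW}{\mathbf W}
\newcommand{\Hall}{\mathbf{Hall}_{p,\Z}}
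\newcommand{\glp}{\widehat{\mathfrak{gl}}_p}
\newcommand{\UZ}{\mathbf U_\Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\Me}{\mathsf M}
\newcommand{\Sp}{\mathsf S}
\newcommand{\Cr}{\mathsf T}
\newcommand{\Dt}{\mathsf X}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\modf}{\text{-}\mathrm{mod}}
\newcommand{\iRes}{\bfi\text{-}\mathrm{Res}}
\newcommand{\iInd}{\bfi\text{-}\mathrm{Ind}}
\newcommand{\vac}{|\emptyset\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Characters of $q$-web modules and canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Wang showed that the cyclotomic $q$-web categories categorify the integrable highest weight modules of quantum affine $\mathfrak{gl}_p$, with the indecomposable projective modules corresponding to the canonical basis. We give a simpler proof of this theorem and of its affine version, which treats generic $q$ and roots of unity together. Both follow from one identity: the characters of the simple modules are the coefficients of the canonical basis in the monomials of the Hall algebra. We prove this identity by comparing leading terms in two algebras of matrices.
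\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$q$-Webs}

Shen, Song and Wang \cite{SSW25} introduced the affine $q$-web category $\qAW$ and its cyclotomic quotients $\qW_\bfu$, for $\bfu=(u_1,\dots,u_\ell)$. These enlarge the affine and cyclotomic Hecke algebras by strands of arbitrary thickness. We write $\AW(n)$ and $\CW_\bfu(n)$ for their path algebras on the objects of total thickness $n$. The second is the cyclotomic $q$-W-Schur algebra of \cite{SW26}.

Fix $\eps\in\C^\times$, and let $2\le p\le\infty$ be the order of $\eps^2$. Put $\I=\Z/p\Z$, or $\I=\Z$ if $p=\infty$. We view an element of $\N\I$ as a multiset, a dimension vector, or a sum of simple roots. Unless another ground ring is named, modules are finite-dimensional over $\C$, with $q=\eps$. For $\bfs\in\I^\ell$ put $\eps^{2\bfs}=(\eps^{2s_1},\dots,\eps^{2s_\ell})$. Let $\qAW\modf_\eps$ be the category of modules which factor through some $\qW_{\eps^{2\bfs}}$. For a module category $\mathcal C$, let $[\mathcal C]$ be the Grothendieck group, and let $[\mathcal C]^*$ be the span of the functionals $[D]^*$ dual to the simple modules.

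\subsection{Works of \cite{Ar96,VV99,SW26}}

Ariki's solution \cite{Ar96} of the Lascoux--Leclerc--Thibon conjecture \cite{LLT96} expresses the decomposition numbers of cyclotomic Hecke algebras through canonical bases for $\widehat{\mathfrak{sl}}_p$. Varagnolo and Vasserot \cite{VV99} treated the $q$-Schur algebras. There the relevant quantum group is that of $\glp$, whose negative half is the Hall algebra of the cyclic quiver. Song and Wang \cite{SW26} found a common generalization, stated as Theorems~\ref{thm:A} and~\ref{thm:B} below.

Their proof starts from the Ginzburg--Vasserot multiplicity formula \cite{GV93} for a $K$-theoretic convolution algebra, which is identified with the affine $q$-Schur algebra in \cite{LXY26}. They realize the standard web modules as induced modules, and match them with the geometric ones through the induction theorem of Kazhdan--Lusztig \cite{KL87} and Ariki. They then construct cell filtrations, compare these with the Du--Fu multiplication formula \cite{DF15} for $p=\infty$, and pass to finite $p$ by folding. None of these steps is needed in the proof given here.

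\subsection{The main results}

\subsubsection{}
Let $\Hall=\UZ^-(\glp)$ be the Hall algebra at $v=1$. It has an orbit basis $\{f_\bfm\}$ and a canonical basis $\{b_\bfm\}$, indexed by multisegments, and semisimple generators $f_\bfi$ for $\bfi\in\N\I$. On the web side there are standard modules $\Delta_\bfm$ and exact functors $\iRes$.

\begin{alphatheorem}[Theorem~\ref{thm:affine}; {\cite[Theorem C]{SW26}}]\label{thm:A}
The simple modules in $\qAW\modf_\eps$ can be labelled $D_\bfm$ so that the $\Z$-linear isomorphism
\[
\jmath_p:\Hall\longrightarrow[\qAW\modf_\eps]^*,\qquad b_\bfm\mapsto[D_\bfm]^*,
\]
has the following properties.
\begin{enumerate}
\item It turns left multiplication by $f_\bfi$ into the transpose of $\iRes$. Hence these transposes define an action of $\UZ^-(\glp)$, and $\jmath_p$ is a module isomorphism.
\item The $[\Delta_\bfm]$ form a basis of $[\qAW\modf_\eps]$, and $\jmath_p(f_\bfm)=[\Delta_\bfm]^*$.
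\end{enumerate}
\end{alphatheorem}

\subsubsection{}
Let $\Lambda(\omega_\bfs)_\Z$ be the integrable $\glp$-module of highest weight $\omega_\bfs=\omega_{s_1}+\dots+\omega_{s_\ell}$, in its integral form at $v=1$. Let $\varpi_\bfs$ be the action map of $\Hall$ on its highest weight vector, and let $\pi_\bfs$ be the pullback along $\qAW\to\qW_{\eps^{2\bfs}}$.

\begin{alphatheorem}[Theorem~\ref{thm:cyc}; {\cite[Theorem D]{SW26}}]\label{thm:B}
The group $[\qW_{\eps^{2\bfs}}\modf]^*$ is a $\UZ(\glp)$-module, on which $f_\bfi$ and $e_\bfi$ act as the transposes of $\iRes$ and $\iInd$. There is a commutative diagram of $\UZ^-(\glp)$-modules
\[
\begin{CD}
\Hall @>{\jmath_p}>> [\qAW\modf_\eps]^*\\
@V{\varpi_\bfs}VV @VV{\pi_\bfs^*}V\\
\Lambda(\omega_\bfs)_\Z @>{\jmath_\bfs}>> [\qW_{\eps^{2\bfs}}\modf]^*
\end{CD}
\]
in which $\jmath_\bfs$ is an isomorphism of $\UZ(\glp)$-modules. It takes the canonical basis to the basis dual to the simple modules.
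\end{alphatheorem}

\subsubsection{}
Our method is to compare characters. A sequence $\alpha=(\bfi_1,\dots,\bfi_r)$ in $\N\I$ determines a monomial $f_\alpha=f_{\bfi_r}\cdots f_{\bfi_1}$, and a generalized eigenspace $M_\alpha$ for the dots in each module $M$. Both theorems are formal consequences of the branching rule and of the identity
\begin{equation}\label{eq:key}
f_\alpha=\sum_\bfm\dim(\Delta_\bfm)_\alpha\,f_\bfm=\sum_\bfm\dim(D_\bfm)_\alpha\,b_\bfm .
\end{equation}
The first equality is a count of tableaux. For the second, we embed the completed web algebra and a convolution algebra in the same matrix algebra. They have the same leading terms up to units, and therefore coincide (Theorem~\ref{thm:iso}).

The results we quote are the basis theorems for webs (Theorem~\ref{thm:SSW}), classical facts on Hecke and Schur algebras, the decomposition theorem with the general formalism of convolution algebras, and the Fock space model of $\Lambda(\omega_\bfs)_\Z$ (Proposition~\ref{prop:Fock}). The cell filtrations and induced module structures constructed in \cite{SW26} are of independent interest, and we do not reprove them.

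\subsubsection{}
Several of the ideas are borrowed. The convolution algebra is the quiver Schur algebra of Stroppel and Webster \cite{StW11}, who showed that it categorifies the Hall algebra. Theorem~\ref{thm:iso} is a web form, over $\C$, of the isomorphism theorem of Miemietz and Stroppel \cite{MS19}, and the comparison of polynomial representations is their method. We give a short direct proof, in which their intermediate algebras do not appear. The localization argument follows \cite{VV11}, and similar matrix models occur in \cite{MM20,LM25}. Frenkel and Mukhin \cite{FM02} used $q$-characters to obtain a Hall algebra action in the Schur--Weyl dual setting, without identifying the simple modules. The paving in Lemma~\ref{lem:count} is an argument of Spaltenstein \cite{Spa76}. The descent to cyclotomic quotients through the Fock space is that of \cite{Ar96,SW26}.

\subsubsection{}
We use the Hall product of \cite{VV99,Sch00}, in which the left factor is the subrepresentation. The vertex $i$ corresponds to the eigenvalue $\eps^{2i}$, as it must if $\bfu=\eps^{2\bfs}$ is to give the highest weight $\omega_\bfs$. In places \cite{SW26} uses $\eps^{-2i}$ and the opposite product of \cite{DF15}. The two conventions are exchanged by dualizing quiver representations and replacing $i$ by $-i$, also in the highest weight.

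\subsubsection{}
Section~\ref{sec:web} sets up the web categories and the functors, and Section~\ref{sec:cell} proves the branching rule. Theorem~\ref{thm:A} is proved in Section~\ref{sec:Hall}, and Theorem~\ref{thm:B} in Section~\ref{sec:cat}.

\section{$q$-Web categories and their functors}\label{sec:web}

In this section we recall the web categories and their bases, write down the polynomial representation, and define restriction and induction.

\subsection{Definitions and bases}

Let $\kk=\C[q,q^{-1}]$. The strict $\kk$-linear monoidal category $\qAW$ is generated by objects $a\ge1$ and by merges, splits, invertible crossings and invertible dots
\[
\Me_{a,b}:(a,b)\to a+b,\quad \Sp_{a,b}:a+b\to(a,b),\quad \Cr_{a,b}:(a,b)\to(b,a),\quad \Dt_a:a\to a .
\]
Merges are associative, splits are coassociative, and
\begin{gather}
\Me_{a,b}\Sp_{a,b}=\frac{[a+b]_q!}{[a]_q!\,[b]_q!}\,1_{a+b},\label{eq:R1}\\
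\Sp_{b,d}\Me_{a,c}=\sum_{j+c-k=b}q^{jk}(\Me_{j,c-k}\otimes\Me_{a-j,k})(1_j\otimes\Cr_{a-j,c-k}\otimes1_k)(\Sp_{j,a-j}\otimes\Sp_{c-k,k}),\label{eq:R2}\\
\Cr_{a,b}(\Dt_a\otimes1)=(1\otimes\Dt_a)\Cr_{b,a}^{-1},\qquad(\Dt_b\otimes1)\Cr_{a,b}=\Cr_{b,a}^{-1}(1\otimes\Dt_b),\\
\Sp_{a,b}\Dt_{a+b}=(\Dt_a\otimes\Dt_b)\Sp_{a,b},\qquad\Dt_{a+b}\Me_{a,b}=\Me_{a,b}(\Dt_a\otimes\Dt_b).\label{eq:R4}
\end{gather}
In \eqref{eq:R2} we have $a+c=b+d$, $0\le j\le a$ and $0\le k\le c$, and strands of thickness $0$ are erased. The objects are the compositions $\mu$ with positive parts. Crossings satisfy the braid relations, and merges and splits slide through them \cite{Bru25}. Taking $b=c$ in \eqref{eq:R2} and inducting on thickness shows that \emph{every crossing $\Cr_{a,c}$ is a polynomial in merges and splits}.

For $0\le r\le a$ put $\omega_{a,r}=\Me_{r,a-r}(\Dt_r\otimes1)\Sp_{r,a-r}$ and $\omega_{a,-r}=\Me_{a-r,r}(1\otimes\Dt_r^{-1})\Sp_{a-r,r}$. For $\bfu\in(\kk^\times)^\ell$, the quotient $\qW_\bfu$ is defined by imposing
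\[
\prod_{k=1}^\ell g_a(u_k)=0,\qquad\text{where } g_a(u)=\sum_{j=0}^a(-u)^jq^{-j(a-j)}\omega_{a,a-j},
\]
on the leftmost strand of every object, $a$ being its thickness.

Let $w$ be a matrix over $\N$ with row sums $\la$ and column sums $\mu$. Its nonzero entries are called \emph{legs}. Reading them column by column gives a composition $\nu(w)$, and reading them row by row gives $\nu'(w)$. Let $\Sp_w:\mu\to\nu(w)$ be the iterated split, $\Cr_w:\nu(w)\to\nu'(w)$ the reduced product of crossings which reorders the legs, and $\Me_w:\nu'(w)\to\la$ the iterated merge. For $h\in\End(\nu(w))$ put
\[
[w,h]=\Me_w\Cr_w\,h\,\Sp_w\in\Hom(\mu,\la).
\]

\begin{theorem}[{\cite[Theorems 4.16, 5.12, 5.13, 5.17]{SSW25}}]\label{thm:SSW}\
\begin{enumerate}
\item $\Hom_{\qAW}(\mu,\la)$ has a $\kk$-basis consisting of elements $[w,h]$ in which $h$ is a product of morphisms $\omega_{a,\pm r}$ on the legs. The thin crossings $H_j$ and dots $X_j$ identify $\End(1^n)$ with the affine Hecke algebra, where $(H_j+q)(H_j-q^{-1})=0$ and $H_jX_jH_j=X_{j+1}$.
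\item $\Hom_{\qW_\bfu}(\mu,\la)$ has a $\kk$-basis consisting of all $[w,h]$ in which $h$ puts a monomial of degree $<\ell$ in $\omega_{a,1},\dots,\omega_{a,a}$ on each leg of thickness $a$.
\item $\CW_\bfu(n)\cong e\mathbf S_\bfu(n)e$. Here $\mathbf S_\bfu(n)$ is the cyclotomic Schur algebra of \cite{DJM98} with Hecke parameter $q^{-2}$, and $e=\sum_\mu1_\mu$, where $1_\mu$ is the idempotent of the multicomposition $(\emptyset,\dots,\emptyset,\mu)$.
\end{enumerate}
\end{theorem}

\subsection{The polynomial representation}

Let $P=\kk[X_1^{\pm1},\dots,X_n^{\pm1}]$, and let $P^\mu$ be its invariants under the Young subgroup $\Sy_\mu$. Write $\sigma_j$ for the simple transpositions and $\mathsf e_r$ for the elementary symmetric polynomials, and put
\[
c(X,Y)=\frac{qX-q^{-1}Y}{X-Y}.
\]

\begin{lemma}\label{lem:poly}
The $\kk$-algebra $\AW(n)$ acts faithfully on $\bigoplus_\mu P^\mu$. In the variables of the strands involved, splits act as inclusions, $\Dt_a$ acts as $\mathsf e_a$, $\omega_{a,r}$ acts as $q^{r(a-r)}\mathsf e_r$, and
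\begin{gather*}
H_j=c(X_{j+1},X_j)\,\sigma_j+c(X_j,X_{j+1})-q,\\
\Me_{a,b}f=\sum_{\sigma\in\Sy_{a+b}/\Sy_a\times\Sy_b}\sigma\Big(f\prod_{j\le a<k}c(X_j,X_k)\Big).
\end{gather*}
\end{lemma}

\begin{proof}
We first work over $\C(q)$. Let $\Sp_\mu:\mu\to(1^n)$ and $\Me_\mu:(1^n)\to\mu$ be the total split and merge. By \eqref{eq:R1}, $\Me_\mu\Sp_\mu$ is a nonzero scalar, so $\AW(n)$ is Morita equivalent to the affine Hecke algebra. The latter acts faithfully on Laurent polynomials by the stated formula for $H_j$. This action extends to a faithful $\AW(n)$-module $M$, and $\Sp_\mu$ identifies $1_\mu M$ with the image of $\Sp_\mu\Me_\mu$.

Iterating \eqref{eq:R2} gives $\Sp_\mu\Me_\mu=\sum_{\sigma\in\Sy_\mu}q^{\len(\sigma_\mu)-\len(\sigma)}H_\sigma$, where $\sigma_\mu$ is the longest element. By Macdonald's formula \cite[\S5.5]{Mac03} this symmetrizer acts as $f\mapsto\sum_{\sigma\in\Sy_\mu}\sigma(f\prod c(X_j,X_k))$, the product being over $j<k$ in the same block. Its image is the space of invariants. The formulas for splits and merges now follow by associativity, and the one for $\Dt_a$ from \eqref{eq:R4}. So $\omega_{a,r}$ is multiplication by $\Me_{r,a-r}(X_1\cdots X_r)$. This is a homogeneous symmetric polynomial of degree $r$, of degree at most $1$ in each variable, and its coefficient of $X_1\cdots X_r$ is $q^{r(a-r)}$. Likewise $\omega_{a,-r}=\mathsf e_a^{-1}\omega_{a,a-r}$.

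By Theorem~\ref{thm:SSW}(1), the $\kk$-form embeds in the $\C(q)$-form and is generated by merges, splits and dots. These preserve $\bigoplus_\mu P^\mu$.
\end{proof}

Thus $P^\mu$ is a subalgebra of $\End(\mu)$, and the symmetric Laurent polynomials form a central subalgebra $Z$ of $\AW(n)$. The algebra $\AW(n)$ is spanned by the $[w,h]$ with $h\in P^{\nu(w)}$, and $g_a(u)=\prod_{j\le a}(X_j-u)$.

\subsection{Restriction and induction}

A \emph{word} is a sequence $\alpha=(\bfi_1,\dots,\bfi_r)$ of nonzero elements of $\N\I$. Its \emph{degree} is $\sum\bfi_k$ and its \emph{shape} is $\mu=(|\bfi_1|,\dots,|\bfi_r|)$. Evaluating the variables of the $k$th strand at $\eps^{2i}$, $i\in\bfi_k$, defines a character of $P^\mu$. For a module $M$, the \emph{word space} $M_\alpha\subset1_\mu M$ is the generalized eigenspace of this character. In the same way $\bfd\in\N\I$ defines a character of $Z$. Its generalized eigenspace $M[\bfd]$ is a direct summand of $M$, equal to the sum of the $M_\alpha$ with $\alpha$ of degree $\bfd$.

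Let $\mathbf 1_a=\sum_\mu1_{(\mu,a)}$. Adding a strand of thickness $a$ on the right defines $\Res_aM=\mathbf 1_aM$ for affine and for cyclotomic modules. For cyclotomic modules it has the left adjoint $\Ind_a=\CW_\bfu(n)\mathbf 1_a\otimes_{\CW_\bfu(n-a)}-$. For $M=M[\bfd]$ put
\[
\iRes\,M=(\Res_{|\bfi|}M)[\bfd-\bfi],\qquad\iInd\,M=(\Ind_{|\bfi|}M)[\bfd+\bfi],
\]
and extend additively. The functor $\iRes$ is exact, commutes with $\pi_\bfs$, and satisfies
\begin{equation}\label{eq:resword}
(\iRes\,M)_\alpha=M_{(\alpha,\bfi)}.
\end{equation}

\begin{lemma}\label{lem:proj}
Over $\kk$, the right $\CW_\bfu(n-a)$-module $\CW_\bfu(n)\mathbf 1_a$ is projective. In particular $\iInd$ is exact.
\end{lemma}

\begin{proof}
Take a basis element $[w,h]:(\mu,a)\to\eta$ from Theorem~\ref{thm:SSW}(2). Let $\gamma$ be the last column of $w$, and let $h_\gamma$ be the part of $h$ on its legs. In each row, merge the other legs first, and slide these merges below the crossings with the legs of $\gamma$. This gives
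\[
[w,h]=\mathsf Y_{\gamma,h_\gamma}\circ([w',h']\otimes1_a),
\]
where $\mathsf Y_{\gamma,h_\gamma}$ depends only on $(\gamma,h_\gamma)$, and $[w',h']:\mu\to\eta-\gamma$ is obtained by deleting the last column. For fixed $(\gamma,h_\gamma)$, each basis element of $1_{\eta-\gamma}\CW_\bfu(n-a)$ occurs exactly once. Hence $1_\eta\CW_\bfu(n)\mathbf 1_a\cong\bigoplus_{(\gamma,h_\gamma)}1_{\eta-\gamma}\CW_\bfu(n-a)$.
\end{proof}

\section{Cell modules and the branching rule}\label{sec:cell}

In this section we compute restriction and induction of cell modules in the Grothendieck group. This can be done in a semisimple deformation.

For an $\ell$-multipartition $\la$ of $n$, the \emph{cell module} $\Delta^\la$ is the truncation by $e$ of the Weyl module of $\mathbf S_\bfu(n)$. We recall from \cite{DJM98} that $\Delta^\la$ is free over the ground ring and commutes with base change, that $1_{(1^n)}\Delta^\la$ is the Specht module $S^\la$, and that the rank of $1_\mu\Delta^\la$ is the number of semistandard $\la$-tableaux of type $\mu$. These are the fillings with $\mu_k$ entries $k$ which increase weakly along rows and strictly down columns. Over a field the Weyl modules span the Grothendieck group. Truncation is exact and yields every simple module, so
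\begin{equation}\label{eq:span}
\text{the classes $[\Delta^\la]$ span $[\qW_{\eps^{2\bfs}}\modf]$.}
\end{equation}

The box in row $a$ and column $b$ of the $k$th component has \emph{residue} $s_k+a-b\in\I$. We write $\nu\xrightarrow{\bfi}\la$ if $\la/\nu$ is a horizontal strip (it has no two boxes in one column) whose multiset of residues is $\bfi$.

\begin{proposition}\label{prop:branch}
Let $\bfu=\eps^{2\bfs}$. Then $\Delta^\la=\Delta^\la[\bfd]$, where $\bfd$ is the multiset of residues of $\la$, and
\[
[\iRes\,\Delta^\la]=\sum_{\nu:\ \nu\xrightarrow{\bfi}\la}[\Delta^\nu],\qquad
[\iInd\,\Delta^\nu]=\sum_{\la:\ \nu\xrightarrow{\bfi}\la}[\Delta^\la].
\]
\end{proposition}

\begin{proof}
Fix $n=|\la|$ and $a=|\bfi|$. Take $u_k=\eps^{2s_k}(q/\eps)^{2nk}$, which specializes to $\eps^{2s_k}$, and work over $\C(q)$. The cyclotomic Hecke algebras on at most $n$ strands are then split semisimple, and by \eqref{eq:R1} they are Morita equivalent to the web algebras. The simple module $S^\la$ has a seminormal basis $z_{\mathfrak t}$ indexed by standard tableaux \cite{AK94,Mat04}. Here $X_j$ acts on $z_{\mathfrak t}$ by $u_kq^{2(\mathrm{row}-\mathrm{column})}$, evaluated at the box containing $j$. This gives the first assertion. The crossing $H_j$ acts on $z_{\mathfrak t}$ by $q^{-1}$ if $j,j+1$ share a row, and by $-q$ if they share a column. Otherwise it acts on $\langle z_{\mathfrak t},z_{\sigma_j\mathfrak t}\rangle$ by a matrix which has nonzero off-diagonal entries and depends only on the two boxes.

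It follows that $S^\la=\bigoplus_{|\nu|=n-a}S^\nu\otimes S^{\la/\nu}$, where $S^{\la/\nu}$ has a basis of standard skew tableaux and carries the action of the $H_j$ with $j>n-a$. The space $1_{(1^{n-a},a)}\Delta^\la$ is the image of the symmetrizer in these $H_j$. So the multiplicity $r_\nu$ of $\Delta^\nu$ in $\Res_a\Delta^\la$ is the dimension of their common $q^{-1}$-eigenspace in $S^{\la/\nu}$.

In such an eigenvector, the coefficients of $\mathfrak t$ and $\sigma_j\mathfrak t$ determine each other. The coefficient of $\mathfrak t$ vanishes if two consecutive entries share a column. All standard skew tableaux are connected by the moves $\sigma_j$, and one of them has consecutive entries in a column unless $\la/\nu$ is a horizontal strip. Hence $r_\nu\le1$, and $r_\nu=0$ unless $\la/\nu$ is a horizontal strip. Counting semistandard tableaux gives
\[
\sum_\nu r_\nu\dim S^\nu=\dim1_{(1^{n-a},a)}\Delta^\la=\sum_{\la/\nu\text{ horizontal}}\dim S^\nu,
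\]
so $r_\nu=1$ for every horizontal strip. By adjunction, $r_\nu$ is also the multiplicity of $\Delta^\la$ in $\Ind_a\Delta^\nu$.

Over the localization of $\kk$ at $q=\eps$, the modules $\Res_a\Delta^\la$ and $\Ind_a\Delta^\nu$ are free, the latter by Lemma~\ref{lem:proj}, and they commute with base change. By the Brauer--Nesbitt theorem, the class of the reduction of a lattice depends only on its generic fibre. So both formulas hold in the Grothendieck group at $q=\eps$ for $\Res_a$ and $\Ind_a$. It remains to project onto the required character of $Z$.
\end{proof}

\begin{corollary}\label{cor:char}
For $\alpha=(\bfi_1,\dots,\bfi_r)$, the dimension of $\Delta^\la_\alpha$ is the number of chains $\emptyset\xrightarrow{\bfi_1}\cdots\xrightarrow{\bfi_r}\la$. A module lies in $\qAW\modf_\eps$ if and only if it is the sum of its word spaces.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:resword}. By \eqref{eq:span}, every $\qW_{\eps^{2\bfs}}$-module is the sum of its word spaces. Conversely, such a sum is killed by all $\prod_k\prod_{j\le a}(X_j-u_k)$ once $\bfu$ lists each of its eigenvalues often enough.
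\end{proof}

A \emph{multisegment} is a finite formal sum $\bfm=\sum_k[i_k;l_k)$, where $[i;l)=(i,i+1,\dots,i+l-1)$. Choose an order on its segments. The \emph{standard module} is $\Delta_\bfm=\pi_\bfs\Delta^\la$, where $\bfs=(i_1,i_2,\dots)$ and $\la=((1^{l_1}),(1^{l_2}),\dots)$. The residues down the $k$th column form the segment $[i_k;l_k)$.

\section{Affine $q$-webs and Hall algebras}\label{sec:Hall}

In this section we prove \eqref{eq:key} and deduce Theorem~\ref{thm:A}.

\subsection{Monomials in the Hall algebra}

Let $V$ be an $\I$-graded space of dimension vector $\bfd$, and put $E=\bigoplus_i\Hom(V_i,V_{i+1})$ and $G=\prod_iGL(V_i)$. The nilpotent $G$-orbits in $E$ are indexed by the multisegments $\bfm$ of degree $\bfd$. A representative $x_\bfm$ has a \emph{string basis}, with one string $z\mapsto x_\bfm z\mapsto\dots\mapsto x_\bfm^{l-1}z\mapsto0$, $z\in V_i$, for each segment $[i;l)$. Let $\IC_\bfm$ be the intersection complex of the orbit closure.

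We recall the definition of $\Hall$ from \cite[\S3]{VV99}, at $v=1$. Over a finite field, the number of subrepresentations of $x_\bfm$ of type $\bfm'$ with quotient of type $\bfm''$ is a polynomial in the size of the field. Its value at $1$ is the coefficient of $f_\bfm$ in $f_{\bfm'}f_{\bfm''}$. The element $f_\bfi$ corresponds to the zero map in dimension $\bfi$, and the canonical basis is
\begin{equation}\label{eq:CB}
b_\bfm=\sum_\bfn\dim\mathcal H^*(\IC_\bfm)_{x_\bfn}\,f_\bfn .
\end{equation}

For a word $\alpha$ of degree $\bfd$, let $Y_\alpha$ be the variety of pairs consisting of $x\in E$ and a graded flag $V=V^1\supset\dots\supset V^{r+1}=0$ such that $xV^k\subset V^{k+1}$ and $V^k/V^{k+1}$ has dimension vector $\bfi_k$. It is smooth, and $\rho_\alpha:Y_\alpha\to E$ is projective with nilpotent image. There are finitely many nilpotent orbits, and their stabilizers are connected. So the decomposition theorem gives, up to shifts,
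\[
\rho_{\alpha*}\C\cong\bigoplus_\bfm L_{\bfm,\alpha}\otimes\IC_\bfm
\]
for some vector spaces $L_{\bfm,\alpha}$.

\begin{lemma}\label{lem:count}
The monomials $f_\alpha=f_{\bfi_r}\cdots f_{\bfi_1}$ span $\Hall$, and
\[
f_\alpha=\sum_\bfm\dim(\Delta_\bfm)_\alpha\,f_\bfm=\sum_\bfm\dim L_{\bfm,\alpha}\,b_\bfm .
\]
In particular, for each $\bfm$ some $L_{\bfm,\alpha}$ is nonzero.
\end{lemma}

\begin{proof}
We claim that, over any field, $\rho_\alpha^{-1}(x_\bfm)$ is paved by affine spaces, one for each flag in it which is spanned by vectors of the string basis. The subspace $V^r$ lies in $\ker x_\bfm$, which has the ends of the strings as a basis. Order the strings by length. If two strings end at the same vertex, there is a morphism of representations from the shorter one onto the tail of the longer one. Hence the graded unitriangular matrices on $\ker x_\bfm$ lift, algebraically, to automorphisms of $x_\bfm$. Their orbits on the possible $V^r$ are Schubert cells, and each cell $C$ contains one coordinate subspace $U$. The part of the fibre over $C$ is the product of $C$ with the analogous fibre for $V/U$. As $V/U$ inherits a string basis, the claim follows by induction on $r$.

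The coordinate flags in the fibre are the labellings of the string basis by $1,\dots,r$ which increase strictly along strings, and in which the vectors labelled $k$ have degrees $\bfi_k$. By Corollary~\ref{cor:char} there are $\dim(\Delta_\bfm)_\alpha$ of them. The number of cells is the value at $1$ of the point count of the fibre, which is the coefficient of $f_\bfm$ in $f_\alpha$. It is also
\[
\dim H^*(\rho_\alpha^{-1}(x_\bfm))=\sum_\bfn\dim L_{\bfn,\alpha}\cdot\dim\mathcal H^*(\IC_\bfn)_{x_\bfm}.
\]
With \eqref{eq:CB}, this proves both formulas.

Finally, let $\alpha$ be the type of the flag $V^k=x_\bfm^{k-1}V$. Every flag in $\rho_\alpha^{-1}(x_\bfn)$ satisfies $x_\bfn^{k-1}V\subset V^k$. If equality holds for all $k$, then the flag is unique and $\bfn=\bfm$, because the dimension vectors of the $x_\bfn^kV$ determine $\bfn$. So $f_\alpha-f_\bfm$ involves only $f_\bfn$ with smaller $\sum_k\operatorname{rank}x_\bfn^k$, and the monomials span by induction.
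\end{proof}

\subsection{Webs as matrices}

Our matrices are indexed by the \emph{ordered set partitions} of $\{1,\dots,n\}$, that is, by surjections $\phi$ onto sets $\{1,\dots,r\}$. The shape of $\phi$ is the sequence of its block sizes. If $\phi$ has shape $\mu$ and $f\in P^\mu$, let $f(\phi)\in P$ be the result of substituting the $X_a$ with $\phi(a)=k$ for the variables of the $k$th strand.

A pair $(\phi,\psi)$ has an intersection matrix $w(\phi,\psi)=(|\phi^{-1}(k)\cap\psi^{-1}(l)|)_{k,l}$. Giving a pair with matrix $w$ is the same as giving an ordered set partition of shape $\nu(w)$. So each $h\in P^{\nu(w)}$ has a value $h(\phi,\psi)$. Put
\[
I(\phi,\psi)=\{(a,b)\mid\psi(a)<\psi(b),\ \phi(a)\ge\phi(b)\},\qquad c(\phi,\psi)=\prod_{(a,b)\in I(\phi,\psi)}c(X_a,X_b).
\]
The \emph{crossing number} $\crs(\phi,\psi)$ is the number of $(a,b)\in I(\phi,\psi)$ with $\phi(a)>\phi(b)$. It depends only on $w=w(\phi,\psi)$, and we also denote it by $\crs(w)$. It is the length of the shortest permutation in the double coset attached to $w$.

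Each $\mathsf D\in\Hom(\mu,\la)$ has a unique matrix $\Theta(\mathsf D)$, with entries in $P[(X_a-X_b)^{-1}:a\ne b]$ and supported on the pairs of shapes $(\la,\mu)$, such that
\[
(\mathsf Df)(\phi)=\sum_\psi\Theta(\mathsf D)_{\phi\psi}\,f(\psi)\qquad(f\in P^\mu).
\]
Existence follows from Lemma~\ref{lem:poly}, and uniqueness from the linear independence of the distinct homomorphisms $f\mapsto f(\psi)$. So $\Theta$ is a homomorphism of $Z$-algebras.

\begin{lemma}\label{lem:web}
Let $h\in P^{\nu(w)}$ and $\crs(\phi,\psi)\ge\crs(w)$. Then $\Theta([w,h])_{\phi\psi}$ equals $h(\phi,\psi)\,c(\phi,\psi)$ if $w(\phi,\psi)=w$, and is zero otherwise.
\end{lemma}

\begin{proof}
First let $\phi$ be a bijection. Apart from its diagonal entry, row $\phi$ of $\Theta(H_j)$ contains only the entry $c(\phi,\psi)$ at $\psi=\sigma_j\phi$. Multiply along a reduced word of $\sigma\in\Sy_n$. Row $\phi$ of $\Theta(H_\sigma)$ then has the entry $c(\phi,\psi)$ at $\psi=\sigma^{-1}\phi$, and its other nonzero entries have crossing number less than $\len(\sigma)$.

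In general, splitting all legs into thin strands turns $\Cr_w$ into some $H_\sigma$ with $\len(\sigma)=\crs(w)$. By Lemma~\ref{lem:poly},
\[
([w,h]f)(\phi)=\sum_{\phi'}c(\phi,\phi')\sum_{\tilde\psi}\Theta(H_\sigma)_{\tilde\phi\tilde\psi}\,(hf)(\tilde\psi).
\]
Here $\phi'$ runs over the refinements of $\phi$ of shape $\nu'(w)$, $\tilde\phi$ is a chosen bijection refining $\phi'$, and $\tilde\psi$ runs over bijections. A nonzero term contributes to the column $\psi$ obtained by coarsening $\tilde\psi$ to shape $\mu$, and $\crs(\phi,\psi)\le\crs(\tilde\phi,\tilde\psi)\le\crs(w)$. Equality throughout requires $\tilde\psi=\sigma^{-1}\tilde\phi$. In that case $w(\phi,\psi)=w$, and the blocks of $\phi'$ are the intersections of blocks of $\phi$ and $\psi$, read row by row. So each pair with matrix $w$ arises exactly once. For this term $I(\phi,\psi)=I(\phi,\phi')\sqcup I(\tilde\phi,\tilde\psi)$, according as $\phi(a)=\phi(b)$ or $\phi(a)>\phi(b)$.
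\end{proof}

\subsection{The convolution algebra as matrices}

Fix $\bfd$ with $|\bfd|=n$, and a homogeneous basis $z_1,\dots,z_n$ of $V$, of degrees $i_1,\dots,i_n$. Let $T\subset G$ be the diagonal torus, $\Sy_\bfd$ the Weyl group, and $y_a$ the weight of $z_a$. Put $\hat P=\C[[y_1,\dots,y_n]]$ and $\hat Z=\hat P^{\Sy_\bfd}$, so that $\hat Z$ is the completion of $H^*_G=H_G^*(\mathrm{pt})$. Let
\[
Y=\bigsqcup_\alpha Y_\alpha,\qquad\St=Y\times_EY,\qquad R=H_*^G(\St),\qquad\hat R=R\otimes_{H^*_G}\hat Z,
\]
where $\alpha$ runs over the words of degree $\bfd$, and $H_*$ is Borel--Moore homology with the convolution product.

An ordered set partition $\phi$ defines the flag $V^k=\langle z_a:\phi(a)\ge k\rangle$. Let $G_\phi$ be its stabilizer, with Lie algebra $\g_\phi$, and let $E_\phi=\{x\in E\mid xV^k\subset V^{k+1}\text{ for all }k\}$. These flags, with $x=0$, are the $T$-fixed points of $Y$, and the tangent space at $\phi$ is $\g/\g_\phi\oplus E_\phi$.

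We use the localization theorem in the following standard form; see \cite{Bri00} and \cite[\S1]{MM20}. Over $\C(y)$, each $\xi\in R$ has a unique expansion $\sum\xi_{\phi\psi}[(\phi,\psi)]$ in fixed points. Expansions are compatible with closed pushforward and open restriction. On a smooth variety, the coefficient of a fixed point in the cap product of $h$ with the fundamental class is the value of $h$ there, divided by the Euler class $\eu$ of the tangent space. Finally, $(\xi*\eta)_{\phi\chi}=\sum_\psi\xi_{\phi\psi}\eu(T_\psi Y)\eta_{\psi\chi}$. Therefore
\[
\Theta'(\xi)_{\phi\psi}=\eu(\g/\g_\phi)\,\xi_{\phi\psi}\,\eu(E_\psi)
\]
defines a homomorphism of $\hat Z$-algebras from $\hat R$ to matrices over $\operatorname{Frac}\hat P$.

Let $\Gamma_k$ be the ring of $\Sy_\bfd$-equivariant functions from $\{(\phi,\psi)\mid\crs(\phi,\psi)=k\}$ to $\hat P$. Put
\[
\kappa(\phi,\psi)=\prod_{\substack{(a,b)\in I(\phi,\psi)\\ i_b=i_a+1}}(y_b-y_a)\ \Big/\prod_{\substack{(a,b)\in I(\phi,\psi)\\ i_b=i_a}}(y_a-y_b).
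\]

\begin{lemma}\label{lem:geom}
We have $\hat R\otimes_{\hat Z}\C=H_*(\St)$. There is a finite filtration $0=\hat R_{-1}\subset\hat R_0\subset\hat R_1\subset\cdots$ of $\hat R$ with $\hat R_k/\hat R_{k-1}\cong\Gamma_k$. If $\xi\in\hat R_k$ has image $h\in\Gamma_k$, then $\Theta'(\xi)_{\phi\psi}$ equals $h(\phi,\psi)\,\kappa(\phi,\psi)$ when $\crs(\phi,\psi)=k$, and is zero when $\crs(\phi,\psi)>k$.
\end{lemma}

\begin{proof}
A point of $\St$ gives two flags. Their relative position as ungraded flags is a matrix $w$. Let $\St_k$ be the locus where $\crs(w)\le k$. The boundary of a $GL(V)$-orbit on pairs of flags consists of orbits with smaller crossing number, by the Bruhat order on shortest double coset representatives. So $\St_k$ is closed, and $w$ is locally constant on $\St_k\setminus\St_{k-1}$. The graded dimensions of the intersections of the two flags are upper semicontinuous, and their sums are determined by $w$, so they are locally constant there as well. Hence $\St_k\setminus\St_{k-1}$ is the disjoint union of the open and closed pieces
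\[
G\times^{G_\phi\cap G_\psi}(E_\phi\cap E_\psi),
\]
one for each $\Sy_\bfd$-orbit of pairs with $\crs(\phi,\psi)=k$.

Each piece is smooth and homotopy equivalent to a partial flag variety of $G$. Its equivariant homology is free of rank one, on the fundamental class, over the invariants in $\C[y]$ of the stabilizer of $(\phi,\psi)$. This homology is even, is free over $H_G^*$, and specializes to the ordinary homology. So the long exact sequences break into short exact ones. This gives the first assertion, and the filtration $\hat R_k=H_*^G(\St_k)\otimes_{H_G^*}\hat Z$.

A class in $\hat R_k$ has no coefficients outside $\St_k$. If $\crs(\phi,\psi)=k$, localization on the smooth piece through $(\phi,\psi)$ gives
\[
\Theta'(\xi)_{\phi\psi}=h(\phi,\psi)\,\frac{\eu\big(E_\psi/(E_\phi\cap E_\psi)\big)}{\eu\big(\g_\phi/(\g_\phi\cap\g_\psi)\big)}.
\]
The space in the numerator has as a basis the matrix units $z_a\mapsto z_b$ with $(a,b)\in I(\phi,\psi)$ and $i_b=i_a+1$. The one in the denominator has as a basis the units $z_b\mapsto z_a$ with $(a,b)\in I(\phi,\psi)$ and $i_b=i_a$. So the ratio is $\kappa(\phi,\psi)$.
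\end{proof}

\subsection{Matching the two algebras}

Now set $q=\eps$ and $X_a=\eps^{2i_a}(1+y_a)$. This identifies $\hat Z$ with the completion of $Z$ at the character $\bfd$. Put $\hat\CW=\AW(n)\otimes_Z\hat Z$, and extend $\Theta$ to a homomorphism from $\hat\CW$ to matrices over $\operatorname{Frac}\hat P$.

By the Chinese remainder theorem, $f\mapsto(\phi\mapsto f(\phi))$ identifies $P\otimes_Z\hat Z$ with the $\Sy_\bfd$-equivariant $\hat P$-valued functions on bijections. Taking invariants under $\Sy_\nu$ gives the same statement for $P^\nu$ and the ordered set partitions of shape $\nu$. Therefore
\[
\Gamma_k=\bigoplus_{\crs(w)=k}P^{\nu(w)}\otimes_Z\hat Z .
\]
The maps $h\mapsto[w,h]$ combine into maps $\Gamma_k\to\hat\CW$, written $h\mapsto[h]$, whose images span $\hat\CW$.

\begin{theorem}[cf.\ \cite{MS19}]\label{thm:iso}
The maps $\Theta$ and $\Theta'$ are injective and have the same image. Hence $\hat\CW\cong\hat R$ as $\hat Z$-algebras.
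\end{theorem}

\begin{proof}
The numerator $\eps X_a-\eps^{-1}X_b$ of $c(X_a,X_b)$ equals $\eps^{2i_a+1}(y_a-y_b)$ if $i_b=i_a+1$, and is a unit of $\hat P$ otherwise. The denominator $X_a-X_b$ equals $\eps^{2i_a}(y_a-y_b)$ if $i_b=i_a$, and is a unit otherwise. So $\theta=c/\kappa$ is a unit in every $\Gamma_k$.

Injectivity follows from Lemmas~\ref{lem:web} and~\ref{lem:geom}, by looking at the nonzero component in $\Gamma_k$ with largest $k$.

For $h\in\Gamma_0$, the two lemmas determine all matrix entries, and give $\Theta([h])=\Theta'(h\theta)$ with $h\theta\in\Gamma_0=\hat R_0$. These $[h]$ include the merges, the splits and the algebras $P^\mu$, so they generate $\hat\CW$. Thus $\Theta(\hat\CW)\subset\Theta'(\hat R)$.

Conversely, let $\xi\in\hat R_k$ have image $h\in\Gamma_k$. The matrix $\Theta'(\xi)-\Theta([h\theta^{-1}])$ lies in $\Theta'(\hat R)$ and vanishes on all pairs with crossing number at least $k$. By Lemma~\ref{lem:geom} it lies in $\Theta'(\hat R_{k-1})$. Induction on $k$ gives $\Theta'(\xi)\in\Theta(\hat\CW)$.
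\end{proof}

\begin{corollary}\label{cor:simple}
The simple modules in $\qAW\modf_\eps$ can be labelled $D_\bfm$ by the multisegments, so that $\dim(D_\bfm)_\alpha=\dim L_{\bfm,\alpha}$ for all $\alpha$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:char} and Schur's lemma, $Z$ acts on such a simple module by some character $\bfd$. The simple modules with this character are those of
\[
\hat\CW\otimes_{\hat Z}\C\cong\hat R\otimes_{\hat Z}\C=H_*(\St).
\]
The idempotent of $\hat\CW$ which projects onto the word space of $\alpha$ corresponds to the class of the diagonal of $Y_\alpha$. Indeed, both have as their matrix the diagonal projection onto the flags $\phi$ of type $\alpha$.

By \cite[Theorems 8.6.7 and 8.6.12]{CG97}, which hold for any projective map from a smooth variety, $H_*(\St)$ is the Ext algebra of $\bigoplus_\alpha\rho_{\alpha*}\C$, and its simple modules are the nonzero multiplicity spaces $\bigoplus_\alpha L_{\bfm,\alpha}$. The diagonal of $Y_\alpha$ acts as the projection onto $L_{\bfm,\alpha}$. All these multiplicity spaces are nonzero by Lemma~\ref{lem:count}.
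\end{proof}

Together with Lemma~\ref{lem:count}, this proves \eqref{eq:key}.

\subsection{Affine categorification}

\begin{theorem}\label{thm:affine}
The isomorphism $\jmath_p:b_\bfm\mapsto[D_\bfm]^*$ satisfies
\[
\jmath_p(f_\bfi x)=\jmath_p(x)\circ\iRes\qquad\text{and}\qquad\jmath_p(f_\bfn)([\Delta_\bfm])=\delta_{\bfm,\bfn}.
\]
Consequently Theorem~\ref{thm:A} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:key}, $\jmath_p(f_\alpha)$ is the functional $[M]\mapsto\dim M_\alpha$. Since $f_\bfi f_\alpha=f_{(\alpha,\bfi)}$, the first formula for $x=f_\alpha$ is \eqref{eq:resword}. Again by \eqref{eq:key}, $\jmath_p(x)([\Delta_\bfm])$ is the coefficient of $f_\bfm$ in $x$ when $x=f_\alpha$. The monomials span, so both statements hold for all $x$. In each degree the Grothendieck group has finite rank and the $\jmath_p(f_\bfn)$ are a basis of its dual. Hence the $[\Delta_\bfm]$ are the dual basis.
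\end{proof}

\section{Categorification of integrable highest weight modules}\label{sec:cat}

In this section we deduce Theorem~\ref{thm:B}, by embedding the dual Grothendieck group in a Fock space.

\subsection{Fock spaces}

The algebra $\UZ(\glp)$ is generated by its Cartan part, the $f_\bfi$, and their images $e_\bfi$ under the Chevalley anti-involution. Let $\mathcal F_\bfs$ be the free abelian group on symbols $|\la\rangle$, where $\la$ runs over the $\ell$-multipartitions. We use the usual model of the highest weight module and its canonical basis, as does \cite{SW26}. It is due to \cite[\S6]{VV99}, \cite{DX17} and \cite[Theorem 4.2]{Sch00}; for $p=\infty$ it is the classical theory for $\mathfrak{sl}_\infty$.

\begin{proposition}\label{prop:Fock}
$\UZ(\glp)$ acts on $\mathcal F_\bfs$ by
\[
f_\bfi|\nu\rangle=\sum_{\la:\ \nu\xrightarrow{\bfi}\la}|\la\rangle,\qquad e_\bfi|\la\rangle=\sum_{\nu:\ \nu\xrightarrow{\bfi}\la}|\nu\rangle,
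\]
and $|\la\rangle$ has weight $\omega_\bfs-\bfd$, where $\bfd$ is its multiset of residues. The module $\Lambda(\omega_\bfs)_\Z$ is the submodule $\Hall\vac$, with $\varpi_\bfs(x)=x\vac$. Its canonical basis consists of the nonzero vectors $b_\bfm\vac$.
\end{proposition}

To compare conventions, note that in \cite[\S\S6.1--6.2]{VV99}, at level one and $v=1$, the element $f_\bfi$ acts as the sum of the ordered products $\cdots f_{-1}^{(j_{-1})}f_0^{(j_0)}f_1^{(j_1)}\cdots$ over the lifts $(j_k)$ of $\bfi$ to $\N\Z$. These products add vertical strips, and we have transposed the partitions. The module $\mathcal F_\bfs$ is the tensor product of $\ell$ such modules, for the coproduct $f_\bfi\mapsto\sum_{\bfi'+\bfi''=\bfi}f_{\bfi'}\otimes f_{\bfi''}$.

\subsection{Cyclotomic categorification}

On $[\qW_{\eps^{2\bfs}}\modf]^*$ define $f_\bfi g=g\circ\iRes$ and $e_\bfi g=g\circ\iInd$. Give the weight $\omega_\bfs-\bfd$ to the functionals supported on the modules $M=M[\bfd]$.

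\begin{theorem}\label{thm:cyc}
The map
\[
\beta:[\qW_{\eps^{2\bfs}}\modf]^*\longrightarrow\mathcal F_\bfs,\qquad g\mapsto\sum_\la g([\Delta^\la])\,|\la\rangle,
\]
is injective with image $\Lambda(\omega_\bfs)_\Z$, and Theorem~\ref{thm:B} holds with $\jmath_\bfs=\beta^{-1}$. For every multisegment $\bfm$,
\begin{equation}\label{eq:dec}
b_\bfm\vac=\sum_\la[\pi_\bfs\Delta^\la:D_\bfm]\,|\la\rangle .
\end{equation}
\end{theorem}

\begin{proof}
The map $\beta$ is injective by \eqref{eq:span}. By Proposition~\ref{prop:branch} it preserves weights and commutes with all $e_\bfi$ and $f_\bfi$. By Theorem~\ref{thm:affine}, $\beta\pi_\bfs^*\jmath_p$ commutes with the generators $f_\bfi$. It sends $1$ to $\vac$, so
\[
\beta\,\pi_\bfs^*\,\jmath_p=\varpi_\bfs .
\]
Evaluating at $b_\bfm$ gives \eqref{eq:dec}.

The simple $\qW_{\eps^{2\bfs}}$-modules are those $D_\bfm$ which factor through this quotient. So $\pi_\bfs^*$ sends $[D_\bfm]^*$ to the corresponding dual basis element if $D_\bfm$ factors through it, and to $0$ otherwise. In particular $\pi_\bfs^*$ is surjective, and the image of $\beta$ is $\varpi_\bfs(\Hall)=\Lambda(\omega_\bfs)_\Z$. Thus our operators make $[\qW_{\eps^{2\bfs}}\modf]^*$ a $\UZ(\glp)$-module, $\jmath_\bfs=\beta^{-1}$ is a module isomorphism, and the diagram commutes. Finally, $\beta$ takes the basis dual to the simple modules bijectively onto the set of nonzero $b_\bfm\vac$, which is the canonical basis.
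\end{proof}

\begin{corollary}
The simple $\qW_{\eps^{2\bfs}}$-modules are the $D_\bfm$ with $b_\bfm\vac\ne0$, and \eqref{eq:dec} gives their multiplicities in the cell modules. Under the Cartan pairing, $\jmath_\bfs$ takes the canonical basis to the classes of the indecomposable projective modules.
\end{corollary}

\begin{proof}
The first statement is contained in the preceding proof. For the second, $[D]^*$ is the functional $[M]\mapsto\dim\Hom(Q,M)$, where $Q$ is the projective cover of $D$.
\end{proof}

\end{document}
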